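\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Bot}{\operatorname{Bot}}
\newcommand{\Kodd}{K^{\mathrm{odd}}}

\begin{document}

\title[Hyperbolic $L$--space knots far from braid positive]{Hyperbolic $L$--space knots that are far from braid positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himeno constructed a sequence of hyperbolic knots $K_n$ and proved that, for even $n$, they are $L$--space knots that are not braid positive. We prove this for all $n\ge 2$, and we show that none of the hyperbolic $L$--space knots proposed by Baker and Kegel is braid positive. Both sequences belong to a larger family of hyperbolic $L$--space knots, for which we determine the least number of negative crossings in a braid representative. We also prove that non--braid positive hyperbolic $L$--space knots of braid index $b$ exist exactly when $b\ge 4$, and that a hyperbolic $L$--space knot can require arbitrarily many negative crossings in every diagram.
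\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$--sphere $Y$ is an {\it $L$--space\/} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$, and an {\it $L$--space knot\/} is a knot in $S^3$ on which some positive surgery gives an $L$--space \cite{OS05}. Most of the familiar examples are {\it braid positive\/}, that is, they are closures of positive braids.

The first hyperbolic exception is the census knot $o9\_30634$, found by Baker and Kegel \cite{BK24}. They placed it in an infinite sequence of hyperbolic $L$--space knots given by $4$--braids, and asked whether the other members are braid positive \cite[Question 2.4]{BK24}; see also \cite{KMMS}. They also asked whether every hyperbolic $L$--space knot is {\it nearly braid positive\/} \cite[Question 1.2]{BK24}, a condition which implies that the knot has a braid representative with at most one negative crossing. Himeno \cite{Him25} placed $o9\_30634$ in a second sequence $K_n$ $(n\ge2)$ of hyperbolic knots, given by $2n$--braids. He proved that $K_n$ is a non--braid positive $L$--space knot when $n$ is even, and expected the same for odd $n$. Both papers rely on Ito's criterion for the HOMFLY polynomial \cite{Ito22}, and both report that it does not decide the remaining cases.

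In this paper we answer both questions and confirm Himeno's expectation. Let $\sigma_1,\ldots,\sigma_{N-1}$ be the standard generators of the braid group $B_N\subset B_{N+1}$, and let $\sh$ be the shift $\sigma_i\mapsto\sigma_{i+1}$. The word
\[
X_{a,b}=(\sigma_a\cdots\sigma_2\sigma_1)(\sigma_{a+1}\cdots\sigma_3\sigma_2)\cdots(\sigma_{a+b-1}\cdots\sigma_{b+1}\sigma_b)
\]
describes $a$ parallel strands crossing $b$ parallel strands. Fix $p\ge2$, and put
\[
X=X_{p,p},\qquad \rho=\sigma_{p-1}\cdots\sigma_2\sigma_1,\qquad L_r=X_{p,r}X_{r,p}.
\]
For a braid $u$ we write $u'=\sh^p(u)$. Let $q$ be odd, and let $0<r<p$ with $r$ prime to $p$. We define $K(q,p,r)$ and $\Kodd(q,p)$ to be the closures of
\begin{align*}
\beta(q,p,r)&=X^q\rho^{-r}L_r\in B_{2p},\\
\gamma(q,p)&=X^{q-2}\sigma_{2p}X^2(\rho')^{-1}L_1'\in B_{2p+1},
\end{align*}
respectively. Himeno's knot $K_n$ is $K(3,n,1)$, and the knots of Baker and Kegel are $K(q,2,1)$ with $q\ge3$.

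For a knot $K$, let $\Neg(K)$ be the least number of negative letters in a braid word, on any number of strands, whose closure is $K$. Thus $K$ is braid positive if and only if $\Neg(K)=0$.

\begin{theorem}\label{thm_main}
Let $q$ be odd, and let $p>r\ge1$ be coprime.
\begin{enumerate}
\item If $q\ge3$, then $K(q,p,r)$ is a hyperbolic $L$--space knot of braid index $2p$, and $\Neg(K(q,p,r))=r(p-1)$.
\item If $q\ge9$, then $\Kodd(q,p)$ is a hyperbolic $L$--space knot of braid index $2p+1$, and $\Neg(\Kodd(q,p))=p-1$.
\end{enumerate}
In particular, none of these knots is braid positive.
\end{theorem}

Hence $\Neg(K_n)=n-1$ for every $n\ge2$, and $K_n$ is not nearly braid positive for $n\ge3$. Moreover, every positive integer is the value of $\Neg$ on infinitely many hyperbolic $L$--space knots. Since $L$--space knots of braid index at most three are braid positive (see \cite{LV21} and the introduction of \cite{Ter26}), we obtain the exact range of braid indices.

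\begin{corollary}\label{cor_index}
There is a non--braid positive hyperbolic $L$--space knot of braid index $b$ if and only if $b\ge4$. For each $b\ge 4$ there are infinitely many.
\end{corollary}

When $r$ is large, negative crossings cannot be avoided even in diagrams that are not closed braids.

\begin{theorem}\label{thm_diagram}
For $q\ge3$, every diagram of $K(q,p,r)$ has at least $r(p-3)-qp+1$ negative crossings. In particular, the least number of negative crossings in a diagram of $K(3,p,p-1)$ lies between $p^2-7p+4$ and $(p-1)^2$, and for $p\ge7$ this hyperbolic $L$--space knot is not a positive knot.
\end{theorem}

Theorem \ref{thm_diagram} gives no information for small $r$. We do not decide whether $o9\_30634$ has a positive diagram, which is also left open in \cite{BK24}.

Our obstruction to braid positivity comes from the homological grading of HOMFLY homology. Borodzik and Manikandan \cite{BM26} bound this grading at one end for positive and almost positive braids. We use the opposite end, which distinguishes the two classes. The $L$--space surgeries come from a construction that applies to a pair of $L$--space knots related by a crossing change (Proposition \ref{prop_general}). The $L$--space property was already known for $K(q,2,1)$ \cite{BK24} and for $K_n$ with $n$ even \cite{Him25}, and hyperbolicity was known for $K(q,2,1)$ and for all $K_n$. Our proofs do not use these cases.

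\section{Non braid positivity}

In this section, we compute the braid index and $\Neg$ for both families, and we prove Theorem \ref{thm_diagram}. Throughout the paper, $q\ge3$ is odd.

\subsection{Braid identities}
We draw braids upward, so that in $\sigma_i$ the strand moving to the right is in front. We write $\widehat\beta$ for the closure of $\beta$, and $\sim$ for conjugacy. Let $T_N$ be the full twist in $B_N$, and put
\[
Y_N=\sigma_{N-1}\cdots\sigma_1\sigma_1\cdots\sigma_{N-1}=T_NT_{N-1}^{-1}.
\]
Then $T_p=\rho^p$, $L_1=Y_{p+1}$, and $Y_N$ commutes with $B_{N-1}$. We use the standard identities
\begin{align}
u\,\sh^a(v)\,X_{a,b}&=X_{a,b}\,v\,\sh^b(u)\qquad(u\in B_a,\ v\in B_b),\label{eq_slide}\\
X_{a,b}X_{b,a}&=T_{a+b}\,T_a^{-1}\sh^a(T_b)^{-1},\label{eq_twist}\\
X&=\sh^r(X_{p-r,p})\,X_{r,p}.\label{eq_split}
\end{align}
In particular, $uX=Xu'$ and $u'X=Xu$ for $u\in B_p$, and $L_r$ commutes with $B_p$.

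We call the positions $1,\ldots,p$ and $p+1,\ldots,2p$ the first and second {\it bundles}. The braid $X^q\rho^{-s}L_r$ exchanges the bundles, and its square rotates each of them by $s$ positions. So its closure is a knot when $s$ is prime to $p$. The closure of $\gamma(q,p)$ is also a knot; its permutation is written out in the proof of Lemma \ref{lem_pA_odd}.

\begin{lemma}\label{lem_qp}
The braids $\beta(q,p,r)$ and $\gamma(q,p)$ are quasipositive, that is, they are products of conjugates of the generators $\sigma_i$.
\end{lemma}
\begin{proof}
The braid $\rho^{-1}L_1=(\rho^{-1}\sigma_p\rho)\sigma_1\cdots\sigma_p$ is quasipositive, which settles the case of $\gamma(q,p)$. In $L_r$, we may let the $r$ strands travel around the first bundle one at a time. This gives $L_r=\prod_{i=1}^r g_iL_1g_i^{-1}$ with $g_i\in\sh^p(B_r)$. Since $\rho$ commutes with $L_1$ and with each $g_i$, we have $\rho^{-r}L_r=\prod_i g_i(\rho^{-1}L_1)g_i^{-1}$.
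\end{proof}

\begin{lemma}\label{lem_gamma}
We have $\gamma(q,p)\sim \widetilde w\,Y_{2p+1}\sigma_{2p}$, where $\widetilde w$ is conjugate in $B_{2p}$ to
\[
w=X^{q-2}\rho^{-1}L_{p-1}.
\]
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_{2p}$ and $U=Y_p'$. Moving $(\rho')^{-1}$ past $L_1'$, around the closure and through $X^{q-2}$ gives
\begin{equation}\label{eq_gamma}
\gamma(q,p)\sim X^{q-2}\rho^{-1}\sigma X^2L_1'.
\end{equation}
By \eqref{eq_twist}, $X^2=L_{p-1}Y_{2p}U^{-1}$. Also, $L_1'=\sigma U\sigma$ commutes with $U$, and $L_{p-1}$ commutes with $\sigma$. Hence
\[
\sigma X^2L_1'=L_{p-1}(\sigma Y_{2p}\sigma)U\sigma U^{-1}=L_{p-1}U\,Y_{2p+1}\sigma\,U^{-1},
\]
and we can take $\widetilde w=U^{-1}wU$.
\end{proof}

\subsection{HOMFLY homology and extremal words}
Let $\overline H^{i,j,k}$ be the reduced HOMFLY homology over $\mathbb Q$ \cite{KR08}, graded as in \cite[Section 2]{Ras15}. For a knot $K$ with mirror image $K^*$, define the knot invariant
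\[
H^{a,k}(K)=\bigoplus_i\overline H^{i,-a,k}(K^*).
\]
Let $\beta$ be a braid word on $N$ strands whose closure is $K$. Suppose that it has $c_+$ positive and $c_-$ negative letters, and put $c=c_++c_-$ and $e=c_+-c_-$. We set
\[
\Top_d(\beta)=H^{e+N-1,\;e-N+1+2d}(K),\qquad \Bot_d(\beta)=H^{e-N+1,\;e-N+1+2d}(K).
\]
Both groups depend only on the conjugacy class of the braid. A positive stabilization preserves $K$ and $e-N$, so it preserves $\Bot_d$.

\begin{theorem}[\cite{Kho07, Ras15, GHMN19}]\label{thm_known}
With this notation, the following hold.
\begin{enumerate}
\item If $H^{a,k}(K)\ne0$, then $a\le e+N-1$ and $k\le c-N+1$.
\item If the reduced rational Khovanov homology of $K$ is non-zero in homological degree $h$, then $H^{a,k}(K)\neq0$ for some $a,k$ with $a+k=2h$. Here the Khovanov complex of $\widehat\beta$ occupies the degrees $-c_-,\ldots,c_+$.
\item $\Top_d(\beta)\ne0$ if and only if $\Bot_d(\beta T_N^{-1})\ne0$.
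\end{enumerate}
\end{theorem}

We explain how these statements are read off from the references. The mirror word $\beta^*$ has writhe $-e$. So the gradings $j$ and $k$ of \cite{Ras15} are twice the horizontal and vertical degrees, shifted by $-e+N-1$ and $-e-N+1$, respectively. By \cite{Kho07}, the horizontal degree is minus the degree in Hochschild homology over a polynomial ring in $N-1$ variables, so it is at least $1-N$. The vertical degree is at most the number $c_+$ of negative crossings of $\beta^*$. This is (1).

Statement (2) follows from the spectral sequence of \cite[Theorem 2]{Ras15}, from $\overline H(K^*)$ to the reduced $\mathfrak{sl}_2$ homology of $K^*$. Its homological grading is $(k-j)/2$, and in the conventions of that paper its limit is the reduced Khovanov homology of $K$.

For (3), normalize the Rouquier complex $F$ of $\beta^*$ as in \cite{GHMN19}, so that its homological degree is the vertical degree minus $e$. After tensoring with a polynomial ring in one variable, $\Top_d(\beta)$ and $\Bot_d(\beta)$ become the $d$-th cohomology groups of $\mathrm{HH}^0(F)$ and $\mathrm{HH}_0(F)$. Then (3) is the equivalence $\mathrm{HH}^0(F)\simeq\mathrm{HH}_0(\mathrm{FT}\otimes F)$ of \cite[Theorem 1.5]{GHMN19}, where $\mathrm{FT}$ is the Rouquier complex of $T_N$.

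\begin{definition}
A braid word $\beta$ whose closure is a knot is {\it extremal\/} if the group $\Top_{c_-}(\beta)=H^{e+N-1,\,c-N+1}(\widehat\beta)$ is non-zero.
\end{definition}

\begin{proposition}\label{prop_minimal}
Let $\beta$ be an extremal word that represents a quasipositive braid. Among all braid words with closure $\widehat\beta$, it has the least number of strands, the least number of positive letters and the least number of negative letters.
\end{proposition}
\begin{proof}
Take another word with the same closure, and denote its data by $\tilde N,\tilde c_\pm,\tilde c,\tilde e$. Applying Theorem \ref{thm_known}(1) to this word gives
\[
\tilde e+\tilde N\ge e+N,\qquad \tilde c-\tilde N\ge c-N.
\]
The slice--Bennequin inequality $\tilde e-\tilde N\le 2g_4(\widehat\beta)-1$ is an equality for quasipositive braids \cite{Rud93}. Hence
\[
\tilde N-\tilde e\ge N-e.
\]
Adding these three inequalities in pairs gives $\tilde c_+\ge c_+$, $\tilde N\ge N$ and $\tilde c_-\ge c_-$.
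\end{proof}

\subsection{$B$--adequacy}
The {\it $B$--state\/} of a closed braid is the collection of circles obtained by replacing every positive letter with a cap and a cup, and every negative letter with two vertical arcs. The diagram is {\it $B$--adequate\/} if the two arcs at each crossing lie on different circles. The first step of the next proof is due to Khovanov \cite{Kho03}.

\begin{lemma}\label{lem_adequate_extremal}
If the closure of a braid word $\beta$ is a $B$--adequate knot diagram, then $\beta$ is extremal.
\end{lemma}
\begin{proof}
Use the reduced Khovanov complex over $\mathbb Q[x]/(x^2)$ in which the marked circle is labeled $x$. Its last term, in degree $c_+$, belongs to the $B$--state. By adequacy, every edge map into this term splits a circle, so every monomial in its image has the label $x$ on an unmarked circle. The generator with all unmarked circles labeled $1$ is therefore non-zero in homology.

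By Theorem \ref{thm_known}(2), $H^{a,k}(\widehat\beta)\ne0$ for some $a,k$ with
\[
a+k=2c_+=(e+N-1)+(c-N+1).
\]
Both inequalities in Theorem \ref{thm_known}(1) must then be equalities.
\end{proof}

\begin{lemma}\label{lem_state}
For $s\ge0$ and $0<r<p$, the closure of the word $X^q\rho^{-s}L_r$ is $B$--adequate, and its $B$--state has $qp+2r$ circles.
\end{lemma}
\begin{proof}
The diagram of $X_{a,b}$ is a rectangular grid. Smoothing all its crossings in the same direction gives $a+b$ parallel staircase arcs, and each crossing lies between two consecutive arcs. For $X_{p,r}$ with $r\le p$, these arcs are
\begin{itemize}
\item $r$ caps, joining the bottom points $p+1-i$ and $p+i$ $(1\le i\le r)$,
\item $p-r$ through arcs, from the bottom point $i$ to the top point $2r+i$ $(1\le i\le p-r)$, and
\item $r$ cups, joining the top points $i$ and $2r+1-i$ $(1\le i\le r)$.
\end{itemize}
The picture for $X_{r,p}$ is the same one upside down, and $\rho^{-s}$ becomes the trivial braid.

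Between two consecutive factors of $X^q$ there are $p$ circles, each made of one cup and one cap. There are $r$ circles of the same kind between the last $X$ and $X_{p,r}$, another $r$ between $X_{p,r}$ and $X_{r,p}$, and another $r$ between $X_{r,p}$ and the first $X$. Finally, there is one circle for each $i\le p-r$. It consists of the $i$-th cup of the last $X$, a through arc of $X_{p,r}$, a through arc of $X_{r,p}$, a cap of the first $X$, and the vertical arc at position $2p+1-i$. The total is $(q-1)p+3r+(p-r)=qp+2r$.

No circle in this list contains two arcs of the same grid, so each positive crossing joins different circles. A letter $\sigma_i^{-1}$ of $\rho^{-s}$ joins the circles through the $i$-th and $(i+1)$-st cups of the last $X$, and these are also different.
\end{proof}

\begin{proposition}\label{prop_neg}
The words $\beta(q,p,r)$ $(q\ge3)$ and $\gamma(q,p)$ $(q\ge5)$ are extremal. Consequently, $K(q,p,r)$ has braid index $2p$ and $\Neg=r(p-1)$, and $\Kodd(q,p)$ has braid index $2p+1$ and $\Neg=p-1$.
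\end{proposition}
\begin{proof}
By Lemmas \ref{lem_adequate_extremal} and \ref{lem_state}, $\beta(q,p,r)$ is extremal. For $q\ge5$, so is the word $w$ of Lemma \ref{lem_gamma}. Thus $\Top_{p-1}(\widetilde w)\neq0$, and $\Bot_{p-1}(\widetilde wT_{2p}^{-1})\ne0$ by Theorem \ref{thm_known}(3). Since $T_{2p+1}=T_{2p}Y_{2p+1}$, Lemma \ref{lem_gamma} gives
\[
\gamma(q,p)\,T_{2p+1}^{-1}\sim\widetilde w\,T_{2p}^{-1}\sigma_{2p},
\]
which is a positive stabilization of $\widetilde wT_{2p}^{-1}$. Hence $\Bot_{p-1}(\gamma(q,p)T_{2p+1}^{-1})\ne0$, and a second use of Theorem \ref{thm_known}(3) gives $\Top_{p-1}(\gamma(q,p))\ne0$. The word $\gamma(q,p)$ has $p-1$ negative letters, so it is extremal. The rest follows from Lemma \ref{lem_qp} and Proposition \ref{prop_minimal}.
\end{proof}

\subsection{Arbitrary diagrams}
For a diagram $D$ of a knot $K$ with writhe $e(D)$, write the Kauffman polynomial as $F_K(a,z)=a^{-e(D)}\Lambda_D(a,z)$, where $\Lambda_D$ is the regular isotopy invariant.

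\begin{theorem}[{\cite{Thi88}, see also \cite[Section V.5]{Prz}}]\label{thm_Thi}
Let $D$ be a knot diagram with $c$ crossings. Every term $a^lz^m$ of $\Lambda_D$ satisfies $|l|+m\le c$. If $D$ is $B$--adequate and its $B$--state has $s_B$ circles, then $a^{1-s_B}z^{c-s_B+1}$ has a non-zero coefficient in $\Lambda_D$.
\end{theorem}

In these references, the terms with $m-l=c$ are given by a product of two Tutte polynomials. Its degree in $a^{-1}$ is $b_0(G)+b_1(G)-1$, where $G$ is the spanning subgraph of a checkerboard graph whose regular neighborhood is bounded by the $B$--state. This number is $s_B-1$.

\begin{proof}[Proof of Theorem \ref{thm_diagram}]
Let $D$ be the closure of the word $\beta(q,p,r)$. By Lemma \ref{lem_state} and Theorem \ref{thm_Thi}, $F_{K(q,p,r)}$ has a term $a^lz^m$ with
\[
l+m=c(D)-e(D)-2s_B+2=2\bigl(r(p-1)-(qp+2r)+1\bigr).
\]
For any diagram $\widetilde D$ of the same knot, the first part of Theorem \ref{thm_Thi} gives $l+m\le c(\widetilde D)-e(\widetilde D)=2c_-(\widetilde D)$. This proves the lower bound. The upper bound for $K(3,p,p-1)$ is given by $D$.
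\end{proof}

\section{$L$--space surgery}

In this section, we place our knots on once-punctured tori and identify the surgeries along the surface framing. The next lemma is of a standard kind; compare the surgery descriptions in \cite{Bak08, BL20}.

\begin{lemma}\label{lem_torus}
Let $\Sigma\subset S^3$ be a once-punctured torus, and let $a,b\subset\Sigma$ be oriented simple closed curves meeting transversely once. Let $b^\pm$ be the two push-offs of $b$ from $\Sigma$, and let $K\subset\Sigma$ be a simple closed curve of class $pa+rb$. Measure all slopes with respect to the framings given by $\Sigma$. Then, for some $\varepsilon=\pm1$, the $0$--surgery on $K$ is homeomorphic to the surgery on $a\cup b^+\cup b^-$ with coefficients $0$, $\varepsilon p/r$, $-\varepsilon p/r$.
\end{lemma}
\begin{proof}
For a non-separating simple closed curve $\ell\subset\Sigma$, let $W(\ell)$ be the result of $0$--surgery on $\ell\times\{0\}$ in $\Sigma\times[-1,1]$. The surgery compresses $\Sigma\times\{0\}$ to a disk. This disk cuts $W(\ell)$ into two pieces, obtained from $\Sigma\times[0,1]$ and $\Sigma\times[-1,0]$ by attaching a $2$--handle along $\ell\times\{0\}$. They are solid tori with meridians $\ell\times\{\pm1\}$.

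In $W(a)$, the curves $b^\pm=b\times\{\pm\frac12\}$ are cores of these solid tori. Perform on them the surgeries that change the meridians from $a\times\{\pm1\}$ to $K\times\{\pm1\}$. The result is homeomorphic to $W(K)$ relative to the boundary. Since $a\times\{\pm1\}$ is parallel to the meridian of $b^\pm$, and $b\times\{\pm1\}$ to its framing curve, both coefficients have absolute value $p/r$. They have opposite signs, because the reflection of $[-1,1]$ exchanges the two surgeries and reverses the orientation.
\end{proof}

Let $\alpha\in B_m$ $(m\ge2)$ be a braid whose closure $J$ is a knot, and let $J_+$ be the closure of $\alpha\sigma_{m-1}^2$. Let $\alpha^{(p)}\in B_{mp}$ be obtained by replacing each $\sigma_i$ with $\sh^{(i-1)p}(X)$. For an integer $f\ge1$ and coprime $p>r\ge 1$, let $K$ be the closure of
\begin{equation}\label{eq_general}
\alpha^{(p)}\cdot\sh^{(m-2)p}\Bigl(L_r\,(\rho')^{-r}\,(T_p')^{f-e(\alpha)}\Bigr),
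\end{equation}
where $e(\alpha)$ is the exponent sum.

\begin{proposition}\label{prop_general}
Suppose that $J$ and $J_+$ are $L$--space knots, and that $f\ge 2g(J)-1$ and $f\ge2g(J_+)-1$. Then the $(fp^2+pr)$--surgery on $K$ is an $L$--space.
\end{proposition}
\begin{proof}
{\it Step 1: the surface.}
Take an annulus with core $a=J$ and framing $f$, lying flat in the diagram except for $f-e(\alpha)$ full twists. Attach a band to it just above $\alpha$, as follows. The band leaves the left edge of the $m$-th strand and moves upward. It passes behind the $(m-1)$-st strand, returns in front of it, passes behind the $m$-th strand, and ends on the right edge of the $m$-th strand. It is flat except for one negative full twist. The union is a once-punctured torus $\Sigma$. Let $b$ be the curve that runs up the band and returns down the $m$-th strand.

In $L_r$, the first $r$ strands of the second bundle pass behind the first bundle and return in front of it. In $\rho^{-r}=T_r^{-1}X_{p-r,r}^{-1}$, the first $r$ strands make a negative full twist and pass behind the other $p-r$ strands. Hence $K$ is the curve of class $pa+rb$ on $\Sigma$.

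Slide the upper foot of the band down to the level of the lower foot. This creates a positive curl in the band, which cancels its twist. Now take coordinates $(x,y,z)$, with $y$ pointing upward and $z$ toward the viewer, in which $b$ is the boundary of the rectangle $[-2,2]\times[-1,1]\times\{0\}$ and the last two strands of $J$ are
\[
y\mapsto(-1,y,-y),\qquad y\mapsto(1,y,y+1)\qquad(|y|\le2).
\]
The curves $a$ and $b$ meet at $(1,-1,0)$, and the $z$--direction is transverse to $\Sigma$ along $b$. So $b$ has framing $0$, and we may take $b^\pm$ to be the translates of $b$ to the levels $z=\pm\frac12$.

{\it Step 2: the link $J\cup b^+\cup b^-$.}
The curves $b^+$ and $b^-$ bound disjoint flat rectangles. The one bounded by $b^-$ meets $J$ once, so $b^-$ is a meridian of $J$ in the complement of $b^+$, and $\lk(J,b^-)=1$. The one bounded by $b^+$ meets $J$ at the two points $(\pm1,-\frac12,\frac12)$, with opposite signs. It follows that $\Sigma$ gives $K$ the framing
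\[
fp^2+pr\bigl(\lk(J,b^+)+\lk(J,b^-)\bigr)=fp^2+pr.
\]

Seen along the $x$--axis, the two strands form a negative crossing at $y=-\frac12$, and $b^+$ is its crossing circle. The $(+1)$--surgery on $b^+$ changes this crossing to a positive one. In other words, it pushes the left strand to the right through the other strand at $y=-\frac12$. The left strand is in front for $y<-\frac12$ and behind for $y>-\frac12$, so this inserts $\sigma_{m-1}^2$. Thus $(+1)$--surgery on $b^+$ turns $J$ into $J_+$.

{\it Step 3: the surgery.}
Apply Lemma \ref{lem_torus}, and remove the meridian $b^-$ by a slam dunk. We find that the $(fp^2+pr)$--surgery on $K$ is the surgery on $J\cup b^+$ with coefficients $f+\varepsilon r/p$ and $\varepsilon p/r$. As $\lk(J,b^+)=0$, its first homology has order $p(fp+\varepsilon r)$. Hence $\varepsilon=1$.

Let $M(u/v)$ be the surgery on $J\cup b^+$ with coefficients $f+r/p$ and $u/v$, so that $|H_1(M(u/v))|=(fp+r)|u|$. The manifolds $M(1/0)$ and $M(1/1)$ are the $(f+r/p)$--surgeries on $J$ and $J_+$. They are $L$--spaces, because every surgery of positive slope at least $2g-1$ on an $L$--space knot of genus $g$ is an $L$--space \cite{OS11}. Every rational number $u/v>1$ is the mediant of two Farey neighbors $u_1/v_1$ and $u_2/v_2$ in $[1,\infty]$. The three manifolds form a triad with
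\[
|H_1(M(u/v))|=|H_1(M(u_1/v_1))|+|H_1(M(u_2/v_2))|.
\]
In this situation, if the last two are $L$--spaces, then so is the first \cite[Proposition 2.1]{OS05}. By induction on $u$, $M(p/r)$ is an $L$--space.
\end{proof}

\begin{proposition}\label{prop_Lspace}
The $(qp^2+pr)$--surgery on $K(q,p,r)$ and the $(qp^2+p)$--surgery on $\Kodd(q,p)$ are $L$--spaces.
\end{proposition}
\begin{proof}
First take $\alpha=\sigma_1^q\in B_2$ and $f=q$. Then $J$ and $J_+$ are the $(2,q)$-- and $(2,q+2)$--torus knots, and $2g(J_+)-1=q$. The braid \eqref{eq_general} is $X^qL_r(\rho')^{-r}\sim\beta(q,p,r)$, so Proposition \ref{prop_general} gives the first claim.

Next take $\alpha=\sigma_1^{q-2}\sigma_2\sigma_1^2\in B_3$, $f=q$ and $r=1$. Again $J$ is the $(2,q)$--torus knot. The knot $J_+$ is the $(-2,3,q-2)$--pretzel knot, which is an $L$--space knot \cite{OS05} with $2g(J_+)-1=q$. So Proposition \ref{prop_general} applies, and it remains to identify the knot. The braid \eqref{eq_general} is
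\[
X^{q-2}X'X^2L_1'(\rho'')^{-p-1}\sim X^{q-2}X'(\rho')^{-p-1}X^2L_1'.
\]
We have $X_{p,k}=X_{p,k-1}\sigma_{p+k-1}\sh^{k-1}(\rho)$, and deleting the letter $\sigma_{p+k-1}$ leaves $\rho X_{p,k-1}$ by \eqref{eq_slide}. Hence $p-1$ destabilizations replace $X'$ with $(\rho')^{p-1}\sigma_{2p}\rho'$. The result is $X^{q-2}u'Z$, where $u=\rho^{p-1}$ and $Z=\sigma_{2p}X^2(\rho')^{-p}L_1'$. Since $u$ commutes with $Z$,
\[
X^{q-2}u'Z=uX^{q-2}Z\sim X^{q-2}uZ=u'X^{q-2}Z\sim X^{q-2}Zu'=\gamma(q,p).\qedhere
\]
\end{proof}

\section{Hyperbolicity}

As in \cite{Him25}, we deduce hyperbolicity from a theorem of Ito. Recall that the {\it Dehornoy order\/} is the left-invariant total order on $B_N$ in which $u>1$ if $u$ has a non-empty word whose generator of least index occurs only with positive exponents. A braid greater than $T_N^2$ has Dehornoy floor at least two.

\begin{theorem}[{\cite[Theorem 1.3]{Ito11}}]\label{thm_Ito}
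Let $u\in B_N$ be a pseudo-Anosov braid whose closure is a knot. If $u>T_N^2$, then this knot is hyperbolic.
\end{theorem}

\begin{lemma}\label{lem_floor}
For $0<r<p$ and any $s$, the braid $X^q\rho^{-s}L_r$ has a conjugate greater than $T_{2p}^{(q+1)/2}$. If $q\ge9$, then $\gamma(q,p)$ has a conjugate greater than $T_{2p+1}^2$.
\end{lemma}
\begin{proof}
Put $T=T_{2p}$, $h=(q+1)/2$ and $\theta=T_p^{-h}$. By \eqref{eq_twist}, $X^q=T^h\theta\theta'X^{-1}=T^h\theta X^{-1}\theta$. With $u=\theta^2\rho^{-s}\in B_p$, the identities \eqref{eq_slide} and \eqref{eq_split} give
\[
X^q\rho^{-s}L_r\sim T^h\,uL_rX^{-1}=T^h\cdot X_{p,r}\,\sh^r(uX_{p-r,p}^{-1}).
\]
The word following $T^h$ contains $\sigma_1$ but not $\sigma_1^{-1}$. This proves the first claim.

If $v>T^h$, then every conjugate $gvg^{-1}$ is greater than $T^{h-1}$. Indeed, choose $i$ with $T^i\le g<T^{i+1}$. Then $g^{-1}>T^{-i-1}$, and lower bounds by central elements can be multiplied. For $q\ge9$, the first claim applied to $w$ therefore shows that $\widetilde w>T^3$. So $\widetilde wT^{-3}$ has a word without $\sigma_1^{-1}$. By Lemma \ref{lem_gamma},
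\[
\gamma(q,p)T_{2p+1}^{-2}\sim\widetilde wT^{-2}Y_{2p+1}^{-1}\sigma_{2p}
=\widetilde wT^{-2}\sigma_{2p}^{-1}Y_{2p}^{-1}
\sim T_{2p-1}\cdot\widetilde wT^{-3}\cdot\sigma_{2p}^{-1}.
\]
The last braid has a word containing $\sigma_1$ but not $\sigma_1^{-1}$.
\end{proof}

\begin{lemma}\label{lem_pA}
The braid $\beta=\beta(q,p,r)$ is pseudo-Anosov.
\end{lemma}
\begin{proof}
We first show that any three strands of the pure braid $\beta^{2p}$, not all in the same bundle, form a pseudo-Anosov $3$--braid. After conjugating by $\beta$, we may assume that exactly two of them start in the first bundle.

Consider one of the $p$ factors $\beta^2$. Let $t\in\{0,1,2\}$ be the number of strands of this pair that enter the factor at a position in $\{1,\ldots,r\}$. Reading off the factors of $\beta^2=X^q\cdot\rho^{-r}L_r\cdot X^q\cdot\rho^{-r}L_r$ in turn, we see that the three strands form the braid
\[
Y_3^{(q-1)/2}\sigma_2\sigma_1\cdot E_t\cdot\sigma_1\sigma_2Y_3^{(q-1)/2}\cdot\sigma_1^{-t}Y_3^{\delta},
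\]
where $E_0=1$, $E_1=\sigma_1^2$, $E_2=\sigma_1\sigma_2^2\sigma_1$ and $\delta\in\{0,1\}$. For $t=0,1,2$, the product $\sigma_2\sigma_1E_t\sigma_1\sigma_2$ equals
\[
Y_3,\qquad T_3\,\sigma_1^{-1}\sigma_2^2\sigma_1^{-1},\qquad Y_3^2,
\]
respectively. Also $Y_3=T_3\sigma_1^{-2}$. Modulo the center, each factor is thus a product of the letters $\sigma_1^{-1}$ and $\sigma_2$, and both letters appear if $t=1$.

The case $t=1$ does occur. Indeed, $\beta^2$ acts on the first bundle as a rotation that generates $\mathbb Z/p$, and the interval $\{1,\ldots,r\}$ is not invariant under any non-trivial rotation. Hence the image of our $3$--braid in $PSL_2(\mathbb Z)$ is a product of the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in which both appear. Its trace is greater than $2$, so the $3$--braid is pseudo-Anosov.

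It follows that no positive power of $\beta$ is central, so $\beta$ is not periodic. If $\beta$ is reducible, then a power of $\beta^{2p}$ preserves a curve enclosing a set $S$ of punctures with $2\le|S|<2p$. We can choose two punctures in $S$ and one outside $S$, not all in the same bundle. The curve remains essential when the other punctures are forgotten, which contradicts what we have just proved.
\end{proof}

\begin{lemma}\label{lem_pA_odd}
The braid $\gamma(q,p)$ is pseudo-Anosov.
\end{lemma}
\begin{proof}
By \eqref{eq_gamma}, we may consider $\gamma=X^2L_1'X^{q-2}\rho^{-1}\sigma_{2p}$. Its permutation is the cycle
\[
2p+1\mapsto2p\mapsto p-1\mapsto2p-1\mapsto\cdots\mapsto1\mapsto p+1\mapsto p\mapsto 2p+1.
\]
Label the strands starting at these positions by $0,1,\ldots,2p\in\mathbb Z/(2p+1)$, in this order. The odd labels form the second bundle, and the non-zero even labels form the first. The crossings of $\gamma$ are as follows.
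\begin{itemize}
\item The factors $X$ give $q$ positive crossings for each pair of non-zero labels of opposite parity.
\item $L_1'$ gives two positive crossings between $0$ and each odd label.
\item $\rho^{-1}$ gives one negative crossing between $2p-1$ and each other odd label.
\item $\sigma_{2p}$ gives one positive crossing between $0$ and $2p$.
\end{itemize}
In the pure braid $\gamma^{2p+1}$, the signed number of crossings between the strands $i$ and $i+d$ is the sum $\lambda(d)$ of these contributions over all pairs with difference $\pm d$. Every non-zero residue is $\pm d$ for a unique $d\in\{1,3,\ldots,2p-1\}$, and
\[
\lambda(\pm1)=q(2p-1)+3,\qquad \lambda(\pm d)=q(2p-d)+1\quad(d=3,5,\ldots,2p-1).
\]
So $\lambda$ takes each of its values exactly twice. In particular, it is not constant, and $\gamma$ is not periodic.

Suppose that $\gamma$ is reducible. The sets of punctures enclosed by the curves in one orbit of a reducing system are the cosets of a non-trivial proper subgroup $G\subset\mathbb Z/(2p+1)$. A strand $j\notin G$ has the same linking number with all strands in $G$. Thus $\lambda$ is constant on $j+G$. This is impossible, since $|G|\ge3$.
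\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and Corollary \ref{cor_index}]
The knots are hyperbolic by Theorem \ref{thm_Ito} and Lemmas \ref{lem_floor}, \ref{lem_pA} and \ref{lem_pA_odd}. Propositions \ref{prop_neg} and \ref{prop_Lspace} give the rest of the theorem. By Proposition \ref{prop_minimal}, the number of positive letters in each defining word is an invariant of its closure. For fixed $p$ and $r$ this number increases with $q$, so each braid index $b\ge4$ is realized by infinitely many of our knots. The case $b\le3$ is excluded by \cite{LV21}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak08} K. L. Baker, {\it Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications {\bf 17} (2008).

\bibitem{BK24} K. L. Baker and M. Kegel, {\it Census L-space knots are braid positive, except for one that is not}, Algebr. Geom. Topol. {\bf 24} (2024), 569--586.

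\bibitem{BL20} K. L. Baker and J. Luecke, {\it Asymmetric L-space knots}, Geom. Topol. {\bf 24} (2020), 2287--2359.

\bibitem{BM26} M. Borodzik and N. Manikandan, {\it HOMFLY-PT homology, positivity and applications via spectral sequence}, arXiv:2612.00361.

\bibitem{GHMN19} E. Gorsky, M. Hogancamp, A. Mellit and K. Nakagane, {\it Serre duality for Khovanov--Rozansky homology}, Selecta Math. (N.S.) {\bf 25} (2019), arXiv:1902.08281.

\bibitem{Him25} K. Himeno, {\it Non-braid positive hyperbolic $L$-space knots}, arXiv:2506.22934.

\bibitem{Ito11} T. Ito, {\it Braid ordering and the geometry of closed braid}, Geom. Topol. {\bf 15} (2011), 473--498.

\bibitem{Ito22} T. Ito, {\it A note on HOMFLY polynomial of positive braid links}, Internat. J. Math. {\bf 33} (2022).

\bibitem{KMMS} M. Kegel, N. Manikandan, L. Mousseau and M. Silvero, {\it Khovanov homology of positive links and of L-space knots}, arXiv:2304.13613.

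\bibitem{Kho03} M. Khovanov, {\it Patterns in knot cohomology I}, Experiment. Math. {\bf 12} (2003), 365--374.

\bibitem{Kho07} M. Khovanov, {\it Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. {\bf 18} (2007), 869--885.

\bibitem{KR08} M. Khovanov and L. Rozansky, {\it Matrix factorizations and link homology II}, Geom. Topol. {\bf 12} (2008), 1387--1425.

\bibitem{LV21} C. R. S. Lee and F. Vafaee, {\it On $3$-braids and L-space knots}, Geom. Dedicata {\bf 213} (2021).

\bibitem{OS05} P. Ozsv\'ath and Z. Szab\'o, {\it On knot Floer homology and lens space surgeries}, Topology {\bf 44} (2005), 1281--1300.

\bibitem{OS11} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. {\bf 11} (2011), 1--68.

\bibitem{Prz} J. H. Przytycki, {\it Graphs and links}, arXiv:math/0601227.

\bibitem{Ras15} J. Rasmussen, {\it Some differentials on Khovanov--Rozansky homology}, Geom. Topol. {\bf 19} (2015), 3031--3104.

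\bibitem{Rud93} L. Rudolph, {\it Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) {\bf 29} (1993), 51--59.

\bibitem{Ter26} M. Teragaito, {\it On hyperbolic L-space knots with braid index four and tunnel number two}, arXiv:2604.16857.

\bibitem{Thi88} M. B. Thistlethwaite, {\it On the Kauffman polynomial of an adequate link}, Invent. Math. {\bf 93} (1988), 285--296.

\end{thebibliography}

\end{document}
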